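\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amssymb,enumitem,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\tS}{\widetilde S}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title[Singular loci of affine Schubert varieties]
{The patterns $3412$ and $4231$ and the singular locus of an affine Schubert variety of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the singular locus of every Schubert variety $X_w$ in the affine flag variety of $\mathrm{SL}_n$ in terms of the patterns $3412$ and $4231$.
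Suitable occurrences of these patterns bound regions $\Omega$ in the graph of $w$.
The translates of such a region determine an explicit affine permutation $w_\Omega$, and
\[
    \operatorname{Sing}(X_w)=\bigcup_\Omega X_{w_\Omega}.
\]
We also show that smoothness at a point is decided by counting rectangles, and that it is unchanged when the period $n$ is replaced by a multiple.
This extends to all affine permutations the solution of the Lakshmibai--Sandhya problem on singular loci.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schubert varieties in affine flag varieties arise in the representation theory of affine Lie algebras and quantum groups, and in the local structure of Shimura varieties.
In type $A$ they are indexed by the group $\tS_n$, $n\geq2$, of bijections $w\colon\Z\to\Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$.
The complex Schubert variety $X_w$ is the union of the Schubert cells $X_x^\circ$ with $x\leq w$ in Bruhat order.
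It is either smooth or singular along the whole of $X_x^\circ$, and accordingly we call it smooth or singular \emph{at $x$}.

For a finite permutation $w$, Lakshmibai and Seshadri showed that $X_w$ is smooth at $x$ exactly when there are $\ell(w)-\ell(x)$ transpositions $t$ with $x<xt\leq w$~\cite{LSe84}.
Lakshmibai and Sandhya proved that $X_w$ is smooth if and only if $w$ avoids $3412$ and $4231$, and conjectured a description of the singular locus by occurrences of these patterns~\cite{LS90}.
This problem was solved independently by Billey and Warrington~\cite{BW03}, Cortez~\cite{Cor03}, Kassel, Lascoux and Reutenauer~\cite{KLR03}, and Manivel~\cite{Man01}.

For affine permutations, Billey and Crites classified the rationally smooth Schubert varieties and asked how affine singular loci relate to the classical ones~\cite{BC12}.
The singular locus is known for spherical Schubert varieties in the affine Grassmannian~\cite{EM99,MOV05}.
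Kuttler and Lakshmibai found it for two classes of Schubert varieties in the affine Grassmannian, with partial results for the others~\cite{KuL09}.
Boe and Graham determined it for all $w\in\tS_3$~\cite{BG24}.
For general $n$, a given point can be tested for smoothness by Kumar's criterion in the nil-Hecke ring~\cite[Chapter~XII]{Kum02}.
It can be tested for the weaker condition $P_{x,w}(q)=1$ on the Kazhdan--Lusztig polynomial by the Lookup Conjecture, proved in affine type $A$ by Gaetz and Gao~\cite{GG26}.
We give a description by patterns for all $n$ and all $w$.

Draw a permutation $u$ as its graph $\Gamma(u)=\{(i,u(i))\}\subseteq\Z^2$, and put $\delta:=(n,n)$.
A \emph{box} is a unit square with vertices in $\Z^2$.
Let $r_u(\kappa)$ be the number of points of $u$ northwest of the box $\kappa$.
With $w\in\tS_n$ fixed, set
\[
    d_u:=r_w-r_u,
    \qquad
    D_u:=\{\kappa:d_u(\kappa)>0\}.
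\]
An \emph{edge} of $x\leq w$ is a pair $(p,r)$ of points of $x$, with $r$ northeast of $p$, such that the rectangle spanned by $p$ and $r$ lies in $D_x$.
We allow $r\in p+\Z\delta$.
Let $E(x)$ be the number of edges of $x$ up to translation by $\Z\delta$.

In the finite case, each component $X_u$ of the singular locus has $d_u=\one_\Omega$ for a region $\Omega$ cut out by an occurrence of $4231$ or $3412$.
We call these regions \emph{singular shapes} (Definition~\ref{def:shape}).
An affine permutation has finitely many singular shapes up to translation.
The translates of a shape may overlap, cross, or share corners, so the finite pattern replacement cannot simply be repeated in each period.
Instead, we take the indicator function of the union of the translates and raise it to $2$ where they cross.
If the result is of the form $d_v$ with $v\in\tS_n$, we call $\Omega$ \emph{admissible} and put $w_\Omega:=v$ (Definition~\ref{def:closure}).

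\begin{theorem}\label{thm:main}
For $x\leq w$ in $\tS_n$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
    \item $X_w$ is singular at $x$.
    \item $E(x)>\ell(w)-\ell(x)$.
    \item $D_x$ contains a singular shape of $w$.
    \item $x\leq w_\Omega$ for some admissible singular shape $\Omega$ of $w$.
\end{enumerate}
In particular, the irreducible components of $\operatorname{Sing}(X_w)$ are the Schubert varieties indexed by the Bruhat-maximal elements among the $w_\Omega$.
\end{theorem}

The projection to a partial affine flag variety is smooth, and the preimage of a Schubert variety is again a Schubert variety.
Hence the theorem also covers all Schubert varieties in the affine Grassmannian of $\mathrm{SL}_n$.

Since $\tS_n\subseteq\tS_{mn}$, the same pair $x\leq w$ can be considered for every period $mn$.
The condition $P_{x,w}(q)=1$ does not imply smoothness in affine type, but it does so once the period is large.

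\begin{corollary}\label{cor:period}
Let $x\leq w$ in $\tS_n$.
Smoothness of $X_w$ at $x$ in the affine flag variety of $\mathrm{SL}_{mn}$ does not depend on $m\geq1$.
For all sufficiently large $m$, it is equivalent to $P_{x,w}(q)=1$ in $\tS_{mn}$.
\end{corollary}

Richmond and Slofstra settled the global smoothness question, confirming a conjecture of Billey and Crites.

\begin{theorem}[\cite{RS18}]
For $w\in\tS_n$, the variety $X_w$ is smooth if and only if $w$ avoids $3412$ and $4231$.
\end{theorem}

This corresponds to the case $x=\mathrm{id}$ of Theorem~\ref{thm:main}, and our proof does not use it.

\subsection*{Overview of the proof}
Condition (d) implies (c), because $\Omega\subseteq D_{w_\Omega}\subseteq D_x$.
The rest of Theorem~\ref{thm:main} consists of three statements:
\begin{enumerate}[label=\textnormal{(S\arabic*)},ref=\textnormal{(S\arabic*)},leftmargin=*]
    \item\label{S1} $E(x)>\ell(w)-\ell(x)$ if and only if $D_x$ contains a singular shape.
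    \item\label{S2} $X_w$ is singular at $x$ if and only if $E(x)>\ell(w)-\ell(x)$.
    \item\label{S3} If $D_x$ contains a singular shape, then $x\leq w_\Omega$ for some admissible $\Omega$.
\end{enumerate}
They occupy Sections~\ref{sec:count}, \ref{sec:period}, and~\ref{sec:closure}.
For~\ref{S1}, we truncate a Bruhat chain and apply the finite classification (Theorem~\ref{thm:finite}).
For~\ref{S2}, we realize a slice of $X_w$ as the fixed locus of $\Z/m$ on a slice of period $mn$, and show that smoothness passes from the fixed locus to the whole slice.
For~\ref{S3}, we choose a shape with the smallest bounding rectangle and determine how its translates can meet.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bruhat order and difference functions}

Fix $w\in\tS_n$.
For lattice points, $p<r$ means that $r$ is strictly northeast of $p$.
If $p$ and $r$ lie in different rows and columns, $[p,r]$ denotes the set of boxes in the rectangle with opposite corners $p$ and $r$.

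Besides elements of the groups $\tS_{mn}$, we use \emph{finite modifications} of $w$, that is, bijections that differ from $w$ in finitely many positions.
We write $u\leq v$ when $r_u\leq r_v$.
On each $\tS_{mn}$ this is the Bruhat order~\cite[Theorem~8.3.7]{BB05}.
The length of an affine permutation is its number of inversions up to translation~\cite[Proposition~8.3.1]{BB05}.
Thus passing from $\tS_n$ to $\tS_{mn}$ multiplies both lengths and edge counts by $m$.
The function $d_u$ is the difference function of~\cite{BW03,BC12}.

\begin{lemma}[{\cite[Lemma~2.2]{LLMS10}}]\label{lem:cover}
If $v$ covers $x$ in $\tS_n$, there are points $p<r$ of $x$, distinct modulo $\Z\delta$, such that $v$ arises from $x$ by exchanging the values of $p+k\delta$ and $r+k\delta$ for all $k$.
The rectangle $[p,r]$ has width or height less than $n$, and no point of $x$ or $v$ lies in its interior.
\end{lemma}

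In this situation the translates of $[p,r]$ do not touch, and $r_v-r_x$ is the indicator function of their union.

For a function $G$ on boxes and a lattice point $p$, define
\[
    \partial G(p):=G_{NW}+G_{SE}-G_{NE}-G_{SW},
\]
where the subscripts refer to the four boxes at $p$.
Then $\partial r_u=\one_{\Gamma(u)}$.

\begin{lemma}\label{lem:valid}
Let $G$ be a nonnegative integer-valued function on boxes.
Suppose that $G$ has finite support, or that it is invariant under $m\delta$ and vanishes far from the diagonal.
Then $G=d_u$ for a finite modification $u$, respectively for some $u\in\tS_{mn}$, if and only if $\partial G\leq\one_{\Gamma(w)}$.
\end{lemma}

\begin{proof}
Necessity follows from $\partial d_u=\one_{\Gamma(w)}-\one_{\Gamma(u)}$.
Conversely, $\partial G$ sums to zero along each row and column.
Hence $\one_{\Gamma(w)}-\partial G$ is a nonnegative integer matrix with all line sums one, so it is the graph of a bijection $u$.
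Summing over northwest quadrants gives $r_u=r_w-G$.
In the periodic case, $r_u-r_w$ equals the mean of $u(i)-i$ far below the diagonal, so this mean is zero.
\end{proof}

Let $\kappa$ be a box strictly southwest of a box $\lambda$.
Let $\mu,\nu$ be the other two corner boxes of the rectangle they span.
The lattice points in the interior of this rectangle are said to lie \emph{between} $\kappa$ and $\lambda$.
Summing $\partial d_u$ over them gives
\begin{equation}\label{eq:rect}
    d_u(\kappa)+d_u(\lambda)\geq d_u(\mu)+d_u(\nu)
    -\#\{\text{points of $w$ between $\kappa$ and $\lambda$}\}.
\end{equation}

We use two symmetries of the plane: \emph{transposition}, which replaces $w$ by $w^{-1}$, and the \emph{half-turn}, which replaces $w$ by $i\mapsto1-w(1-i)$.
Both commute with $\partial$, and so they carry difference functions to difference functions.

\subsection{Singular shapes}

A \emph{strip} is the set of boxes between two lattice paths with south and east steps, which have the same endpoints and are otherwise disjoint.
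We call the southwestern path \emph{lower} and the other \emph{upper}.
The \emph{marked corners} of a strip are its two endpoints and its reflex corners.
We always require them to be points of $w$.

For a strip $S$, the function $\partial\one_S$ equals $1$ at the marked corners, $-1$ at the other corners, and $0$ elsewhere.
Every side of $S$ has one marked end.
Consequently, a point of $w$ on the boundary of $S$ is a marked corner.

\begin{definition}\label{def:shape}
A \emph{singular shape} of $w$ is a set $\Omega$ of boxes of one of the following two types.
\begin{enumerate}[label=(\roman*)]
\item \emph{Type I.}
The set $\Omega$ is a strip with no point of $w$ in its interior.
Both paths have reflex corners, and $\sigma<\tau$ whenever $\sigma$ is a reflex corner of the lower path and $\tau$ is one of the upper path.

\item \emph{Type II.}
There are points $\alpha_i=(a_i,h_i)$ and $\beta_i=(b_i,c_i)$ of $w$, for $i=1,2$, with
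\[
    a_1<a_2<b_1<b_2,\qquad c_1<c_2<h_1<h_2,
\]
and $\Omega=S_1\cup S_2$, where $S_i$ is a strip from $\alpha_i$ to $\beta_i$.
All reflex corners of $S_1$ lie on its lower path, southwest of $(a_2,c_2)$.
All reflex corners of $S_2$ lie on its upper path, northeast of $(b_1,h_1)$.
Either the interior of $\Omega$ contains no point of $w$, or both strips are rectangles and the interior points of $w$ form a decreasing sequence inside $S_1\cap S_2$.
\end{enumerate}
\end{definition}

The corners of a shape of type I contain $4231$, and $\alpha_1,\alpha_2,\beta_1,\beta_2$ form $3412$; see Figure~\ref{fig:shapes}.
Both types are preserved by the two symmetries.
The half-turn exchanges the roles of $S_1$ and $S_2$, while transposition keeps them.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.65,every node/.style={font=\small}]
    \draw[fill=gray!20] (1,5)--(1,3)--(2,3)--(2,2)--(3,2)--(3,1)--(5,1)--(5,4)--(4,4)--(4,5)--cycle;
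    \foreach \x/\y in {1/5,2/3,3/2,4/4,5/1} \fill (\x,\y) circle (3pt);
    \begin{scope}[xshift=7.5cm]
        \fill[gray!20] (1,4)--(1,2)--(2,2)--(2,1)--(4,1)--(4,4)--cycle;
        \fill[gray!20] (3,3) rectangle (5,5);
        \draw (1,4)--(1,2)--(2,2)--(2,1)--(4,1)--(4,4)--cycle;
        \draw (3,3) rectangle (5,5);
        \foreach \x/\y in {1/4,2/2,3/5,4/1,5/3} \fill (\x,\y) circle (3pt);
        \node[left] at (1,4) {$\alpha_1$};
        \node[left] at (3,5) {$\alpha_2$};
        \node[right] at (4,1) {$\beta_1$};
        \node[right] at (5,3) {$\beta_2$};
        \node at (2.5,2.6) {$S_1$};
        \node at (4.5,4.5) {$S_2$};
    \end{scope}
\end{tikzpicture}
\caption{Singular shapes of type I (left) and type II (right). The dots are points of $w$.}
\label{fig:shapes}
\end{figure}

Let $u\leq w$ be a finite modification.
Restrict $u$ and $w$ to an interval of positions outside which they agree, and flatten them to finite permutations $\bar u\leq\bar w$.
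This changes neither the edges of $u$ nor the shapes contained in $D_u$.
The number $\ell(u,w):=\ell(\bar w)-\ell(\bar u)$ does not depend on the interval.
The finite theory takes the following form.

\begin{theorem}[\cite{LSe84,BW03,Cor03,KLR03,Man01}]\label{thm:finite}
For a finite modification $u\leq w$, the following are equivalent: $X_{\bar w}$ is singular at $\bar u$; the permutation $u$ has more than $\ell(u,w)$ edges; the set $D_u$ contains a singular shape.
\end{theorem}

Indeed, the edges of $u$ are the transpositions $t$ with $\bar u<\bar ut\leq\bar w$.
The indicator functions of the singular shapes are the difference functions of the components of types I, IIA and IIB, as listed in~\cite[Section~2.4]{Woo09}.

The next lemma detects a shape inside a given region.
Its proof uses the geometric form of the pattern map~\cite{BBr03}.

\begin{lemma}\label{lem:witness}
Let $\Theta$ be a finite set of boxes with $\partial\one_\Theta\leq\one_{\Gamma(w)}$.
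Suppose that $\partial\one_\Theta=-1$ at three points $p<\rho<r$, and cut $[p,r]$ at $\rho$ into four rectangles.
If $\Theta$ contains $[p,\rho]$ and $[\rho,r]$ but neither of the other two, then $\Theta$ contains a singular shape.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valid}, $\one_\Theta=d_u$ for a finite modification $u$, and $p,\rho,r$ are points of $u$.
Suppose that $X_{\bar w}$ is smooth at $\bar u$.
Consider the torus of diagonal matrices whose entries in the rows of $p,\rho,r$ are equal.
The component of its fixed locus through $\bar u$ is a flag variety of $\mathrm{GL}_3$ with base point $\bar u$.
It meets $X_{\bar w}$ in a union of Schubert varieties.
This union is smooth at the base point, so it is a single Schubert variety.

The union contains the rearrangements $213$ and $132$ of the three points, and therefore also $231$ or $312$.
Each of the latter raises $r_u$ on three of the four rectangles.
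Hence $\Theta$ contains three of them, a contradiction.
Theorem~\ref{thm:finite} now applies.
\end{proof}

\subsection{The affine permutation attached to a shape}

\begin{definition}\label{def:closure}
For a singular shape $\Omega$, let $U:=\bigcup_{k\in\Z}(\Omega+k\delta)$.
In type II, let $U_i:=\bigcup_k(S_i+k\delta)$.
We call $\Omega$ \emph{separated} if it has type II and, for each $i$, the translates of $S_i$ are pairwise disjoint.

A \emph{crossing} of a separated shape is a rectangular component of $U_1\cap U_2$ with two opposite sides on the boundary of $U_1$ only, and the other two on the boundary of $U_2$ only.
Here boxes are connected through common sides.
Other shapes have no crossings.
Let $C$ be the union of the crossings, and set
\[
    G_\Omega:=\one_U+\one_C.
\]
The shape is \emph{admissible} if $\partial G_\Omega\leq\one_{\Gamma(w)}$.
In that case $w_\Omega\in\tS_n$ is defined by $\one_{\Gamma(w_\Omega)}=\one_{\Gamma(w)}-\partial G_\Omega$, or equivalently by $d_{w_\Omega}=G_\Omega$.
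\end{definition}

We write elements of $\tS_n$ as $[w(1),\ldots,w(n)]$.

\begin{example}
Let $w(i)=i+3$ for odd $i$ and $w(i)=i-3$ for even $i$.
The positions $1,3,4,6$ carry the pattern $3412$.
The corresponding shape $\Omega$ is the union of two squares of side $3$, and all other shapes are translates of $\Omega$ by multiples of $(2,2)$.
The singular locus depends on the period as follows.
\[
\begin{array}{c|c|c|c|c}
n&w&w_\Omega&\text{components}&\text{codimension}\\ \hline
2&[4,-1]&[2,1]&1&2\\
4&[4,-1,6,1]&[2,1,4,3]&1&4\\
6&[4,-1,6,1,8,3]&[1,-1,4,3,8,6]&3&3
\end{array}
\]
Only in the last row is $w_\Omega$ obtained by replacing $3412$ with $1324$ in each period.
\end{example}

\begin{example}
Let $w=[5,-2,-1,8]\in\tS_4$, with $\alpha_1=(-4,0)$, $\alpha_2=(1,5)$, $\beta_1=(2,-2)$ and $\beta_2=(3,-1)$.
The rectangle $S_1+\delta$ passes horizontally through $S_2$ and produces a crossing.
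Here $w_\Omega=[0,-1,5,6]$.
\end{example}

\subsection{Slices}

Let $x\leq w$ in $\tS_n$ and $m\geq1$.
Consider the matrices $g=(g_{rp})$, indexed by the points of $x$, with the following properties:
\begin{enumerate}[label=(\roman*)]
    \item $g_{pp}=1$, and $g_{rp}=0$ unless $p\leq r$;
    \item $g$ is invariant under translation by $m\delta$;
    \item $g$ and $g^{-1}$ have finitely many nonzero entries in each column.
\end{enumerate}
They parametrize the opposite Schubert cell of $x$ in the affine flag variety of $\mathrm{SL}_{mn}$.
For a box $\kappa$, take the submatrix with rows indexed by the points above $\kappa$ and columns indexed by the points to its left.
The matrix $g$ represents a point of $X_v^\circ$ if and only if this submatrix has rank $r_v(\kappa)$ for every $\kappa$.

Let $\cN_m$ be the reduced intersection of the opposite cell with $X_w$.
It is an irreducible affine variety of dimension $m(\ell(w)-\ell(x))$, where lengths are taken in $\tS_n$.
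Its product with an affine space is a neighborhood of the fixed point $x$ in $X_w$; see~\cite[Lemma~A.4]{KL79} and~\cite[Section~7.3]{Kum02}.
The entries $g_{rp}$ generate $\C[\cN_m]$.
These are the periodic versions of the coordinates used in~\cite{WY08}.

The block of $g$ indexed by the points northwest of $\kappa$ is unitriangular.
Its Schur complement in the submatrix above is the matrix $M_\kappa$ with entries
\begin{equation}\label{eq:schur}
    (M_\kappa)_{rp}=g_{rp}+\sum_{j\geq1}(-1)^j
    \sum_{p<q_1<\cdots<q_j<r}g_{rq_j}\cdots g_{q_2q_1}g_{q_1p}.
\end{equation}
Here $p$ is southwest of $\kappa$, $r$ is northeast of $\kappa$, and the $q_i$ are northwest of $\kappa$.
Thus $\cN_m$ is the locus where $\operatorname{rank}M_\kappa\leq d_x(\kappa)$ for all $\kappa$.
For an edge $e=(p,r)$, put $g_e:=g_{rp}$.

\begin{lemma}\label{lem:slice}
The functions $g_e$ give a closed embedding $\cN_m\subseteq\A^{mE(x)}$.
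Hence $E(x)\geq\ell(w)-\ell(x)$, and in the case of equality every $\cN_m$ is an affine space.
If all edges have width less than $mn$, then the tangent space of $\cN_m$ at the origin has dimension $mE(x)$.
\end{lemma}

\begin{proof}
If $p<r$ is not an edge, then $M_\kappa=0$ on $\cN_m$ for some $\kappa\in[p,r]$.
By~\eqref{eq:schur}, $g_{rp}$ is a polynomial in entries of smaller width.
Induction on the width gives the embedding, and comparing dimensions gives the next assertion.

Let $e=(p,r)$ have width less than $mn$.
Suppose that the only nonzero entries of $g$ off the diagonal are those at the $m\delta$-translates of $e$.
Then $M_\kappa$ has rank one on the corresponding translates of $[p,r]$ and is zero elsewhere, so $g\in\cN_m$.
Under the last hypothesis, $\cN_m$ therefore contains every coordinate axis.
\end{proof}

\section{The edge count}\label{sec:count}

This section establishes~\ref{S1}.
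Let $x\leq w$ in $\tS_n$, and set $l:=\ell(w)-\ell(x)$.
We begin by approximating $x$ with finite modifications of $w$.

\begin{lemma}\label{lem:truncate}
There is a constant $K$ such that, for all large $M$, some finite modification $u$ with $x\leq u\leq w$ has $\ell(u,w)\leq(2M+1)l$ and at least $2ME(x)-K$ edges.
\end{lemma}

\begin{proof}
Choose a saturated chain $w=x_0>x_1>\cdots>x_l=x$ in $\tS_n$.
Let $R_j$ be a rectangle attached by Lemma~\ref{lem:cover} to the $j$th cover.
Choose an integer $c$ such that every $R_j$ lies strictly between the columns $-cn$ and $cn$.

Start with $w$.
For $j=1,\ldots,l$ in turn, perform the exchanges belonging to $R_j+k\delta$ for $|k|\leq M-2cj$ only.
By induction, the permutation obtained after stage $j$ agrees with $x_j$ at the positions $i$ with $|i|\leq(M-2cj-c)n$.
These positions include all columns meeting the rectangles of stage $j+1$.
Thus each exchange undoes an inversion whose rectangle has no interior point, and it lowers the length by one.

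The final permutation $u$ therefore has $\ell(u,w)\leq(2M+1)l$.
The function $d_u$ is a partial sum of
\[
    d_x=\sum_{j=1}^l\sum_{k\in\Z}\one_{R_j+k\delta},
\]
so $x\leq u\leq w$.
Between the columns $\pm(M-2cl-c)n$ we have $u=x$ and $d_u=d_x$.
Every edge of $x$ in this range is an edge of $u$, and edges have bounded width.
\end{proof}

\begin{proof}[Proof of~\ref{S1}]
Suppose that $E(x)>l$.
For large $M$, the permutation $u$ of Lemma~\ref{lem:truncate} has more than $\ell(u,w)$ edges.
Theorem~\ref{thm:finite} gives a singular shape in $D_u\subseteq D_x$.

Conversely, let $\Omega\subseteq D_x$ be a singular shape, and let $u$ be the finite modification with $d_u=\one_\Omega$.
For large $m$, there is $v\in\tS_{mn}$ with $d_v=\sum_k\one_{\Omega+km\delta}$, and $x\leq v\leq w$.
The permutation $v$ arises from $w$ by rearranging fewer than $mn$ consecutive entries in each period.
Hence the difference of their lengths in $\tS_{mn}$ is $\ell(u,w)$.
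Up to translation, $v$ has the same edges as $u$, and by Theorem~\ref{thm:finite} there are more than $\ell(u,w)$ of them.

Lemma~\ref{lem:slice}, applied to $v\leq w$ in $\tS_{mn}$, shows that the Schubert variety of period $mn$ is singular at $v$.
It is then singular at $x$.
So $\cN_m$ is not an affine space, and $E(x)>l$.
\end{proof}

\section{The change of period}\label{sec:period}

We turn to~\ref{S2}, keeping the notation $l=\ell(w)-\ell(x)$.
The difficulty is that an edge of width at least $n$ need not give a tangent vector to $\cN_1$.

Call an edge $e$ an \emph{atom} if it is attached by Lemma~\ref{lem:cover} to a cover $v$ of $x$ with $v\leq w$.
Let $Z_e$ be the set of matrices of period $mn$ whose entries off the diagonal are nonzero exactly at the $\delta$-translates of $e$.
Then $Z_e\cong(\C^*)^m$, and~\eqref{eq:schur} shows that $Z_e\subseteq\cN_m\cap X_v^\circ$.
Put
\[
    f_e:=\prod_{k=1}^mg_{e+k\delta}.
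\]

\begin{lemma}\label{lem:grading}
For each atom $e$, the ring $\C[\cN_m]$ has a grading in which the $g_{e+k\delta}$ have degree zero and all other entries off the diagonal have positive degree.
\end{lemma}

\begin{proof}
Write $e=(p,r)$.
Since $[p,r]$ has no interior point of $x$, we have $p+k\delta\leq r$ only for $k\leq0$.
For a point $a$ of $x$, define
\[
    L(a):=\{b\in\Gamma(x):b\leq a\}\ \cup
    \bigcup_{k:\,p+k\delta\leq a}\{b\in\Gamma(x):b\leq r+k\delta\}.
\]
Any two of these sets differ in finitely many points.
Moreover, $L(a+\delta)=L(a)+\delta$ and $L(p)=L(r)$.

If $a<b$, then $L(a)\subseteq L(b)$.
Equality would give $b\in L(a)$, so that $p+k\delta\leq a<b\leq r+k\delta$ for some $k$.
This forces $(a,b)=e+k\delta$.
Now set $\deg g_{ba}:=|L(b)\setminus L(a)|$.
This degree is translation invariant, and it is a difference $\chi(b)-\chi(a)$ with $\chi(a)=|L(a)\setminus L(p)|-|L(p)\setminus L(a)|$.
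The corresponding rescaling is conjugation by a diagonal matrix, which preserves the rank conditions.
\end{proof}

Assume for the next lemma that $\cN_1$ is smooth at the origin.
Choose a set $\mathcal E$ of $l$ translation classes of edges whose differentials form a basis of the cotangent space there.
The width of an entry defines a positive grading on $\C[\cN_1]$.
Hence these functions generate $\C[\cN_1]$, and they define an isomorphism $\pi_1\colon\cN_1\to\A^l$.
Every atom belongs to $\mathcal E$, because its coordinate axis lies in $\cN_1$.

The $ml$ functions $g_e$ on $\cN_m$ whose class lies in $\mathcal E$ define a map $\pi_m\colon\cN_m\to\A^{ml}$.
Let $B\subseteq\C[\cN_m]$ be the subring they generate.

\begin{lemma}\label{lem:localize}
Let $e$ be an atom whose cover $v$ satisfies $E(v)=\ell(w)-\ell(v)$.
Then $\C[\cN_m][f_e^{-1}]=B[f_e^{-1}]$ for all large $m$.
\end{lemma}

\begin{proof}
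By Lemma~\ref{lem:slice}, the Schubert variety of period $mn$ is smooth at $v$.
Hence $\cN_m$ is smooth along $Z_e$.
Let $o\in Z_e$ be the point with all $g_{e+k\delta}=1$, and let $V$ be the kernel of $d\pi_m$ at $o$.
We claim that $V=0$.

Translation by $\delta$ gives an action of $\Z/m$ on $\cN_m$ whose fixed point set is $\cN_1$.
At the smooth point $o$, the invariant tangent vectors are exactly those tangent to the fixed point set.
Since $\pi_1$ is an isomorphism, it follows that $V^{\Z/m}=0$.

Write $e=(p,r)$.
Partition $\Gamma(x)/\Z m\delta$ into the pairs $\{p+k\delta,r+k\delta\}$ and singletons.
The group $\Z/m$ permutes the blocks freely.
Let $T'$ be the torus of diagonal matrices of period $mn$ that are constant on each block.
It acts on $\cN_m$ by conjugation, fixes $o$, and preserves $V$.

Because $e\in\mathcal E$, the space $V$ lies in the span of the coordinate vectors of the edges that are not translates of $e$.
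For large $m$, the two ends of such an edge lie in different blocks.
Its $T'$-weight then determines an ordered pair of distinct blocks.
Thus $\Z/m$ permutes the weight spaces of $V$ freely, and
\[
    \dim V=m\dim V^{\Z/m}=0.
\]
The periodic diagonal matrices act transitively on $Z_e$, and $\pi_m$ is equivariant.
So $d\pi_m$ is injective at every point of $Z_e$.

Grade $A:=\C[\cN_m][f_e^{-1}]$ as in Lemma~\ref{lem:grading}.
Then $A_0=\C[Z_e]\subseteq B[f_e^{-1}]$, and $A_+$ is the ideal of $Z_e$.
The generators of $B$ of positive degree span every fiber of the $A_0$-module $A_+/A_+^2$.
They therefore generate this module, and hence they generate $A$ as an $A_0$-algebra.
\end{proof}

We now compare two atoms.
Deciding smoothness from tangent spaces along invariant curves is also the idea behind the Peterson map of Carrell and Kuttler~\cite{CK03}.

\begin{proof}[Proof of~\ref{S2}]
If $E(x)=l$, then $X_w$ is smooth at $x$ by Lemma~\ref{lem:slice}.
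Conversely, suppose that $X_w$ is smooth at $x$.
We show that $E(x)=l$ by induction on $l$.
This is trivial for $l=0$, and for $l=1$ it follows from Lemma~\ref{lem:cover}.

Let $l\geq2$.
A Bruhat interval of length two has two middle elements~\cite[Lemma~2.7.3]{BB05}.
Hence there are atoms $e$ and $e'$ that are not translates of each other.
The variety $X_w$ is smooth at the corresponding covers, so by induction Lemma~\ref{lem:localize} applies to both.

Take $m$ large.
The ring $B$ has $ml$ generators and the same fraction field as $\C[\cN_m]$, so it is a polynomial ring.
The monomials $f_e$ and $f_{e'}$ involve disjoint sets of variables.
Consequently,
\[
    \C[\cN_m]\subseteq B[f_e^{-1}]\cap B[f_{e'}^{-1}]=B.
\]
Thus $\cN_m\cong\A^{ml}$, and Lemma~\ref{lem:slice} gives $mE(x)=ml$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:period}]
Passing to period $mn$ multiplies $E(x)$ and $l$ by $m$, so the first assertion follows from~\ref{S2}.
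Smoothness always implies $P_{x,w}(q)=1$.
Conversely, if $P_{x,w}(q)=1$ in $\tS_{mn}$, then exactly $ml$ reflections $t$ satisfy $x<xt\leq w$~\cite{Car94}.
When $mn$ exceeds the width of every edge, the number of these reflections is $mE(x)$.
\end{proof}

\section{The translates of a shape}\label{sec:closure}

It remains to prove~\ref{S3}.
After increasing $x$, we may assume that it is maximal among the elements $x\leq w$ of $\tS_n$ for which $D_x$ contains a singular shape.
Among the singular shapes in $D_x$, choose $\Omega$ whose bounding rectangle has the smallest perimeter.
We will show that $\Omega$ is admissible and that $G_\Omega\leq d_x$.

\subsection{The non-separated case}

\begin{lemma}\label{lem:strip}
If $S$ is a strip and $W=\bigcup_k(S+k\delta)$, then $\partial\one_W\leq\one_{\Gamma(w)}$.
\end{lemma}

\begin{proof}
Suppose that $\partial\one_W(p)>0$, and consider the four boxes at $p$.

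Assume first that $W$ contains neither the northeast nor the southwest box.
A translate of $S$ containing the northwest box then ends at $p$, and one containing the southeast box begins at $p$.
In particular, $p\in\Gamma(w)$.
The two endpoints of $S$ are incomparable, so they are not translates of each other.
Hence only one of the two boxes lies in $W$, and $\partial\one_W(p)=1$.

Otherwise, up to the half-turn, $W$ contains every box at $p$ except the southwest one.
Again $\partial\one_W(p)=1$.
Every translate containing the northwest or the southeast box has $p$ on its lower path.
A path with south and east steps is disjoint from its other translates.
So one translate contains both boxes, and $p$ is one of its reflex corners.
\end{proof}

\begin{lemma}\label{lem:nonseparated}
If $\Omega$ is not separated, then it is admissible and $G_\Omega\leq d_x$.
\end{lemma}

\begin{proof}
Here $G_\Omega=\one_U\leq d_x$.
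In type I, admissibility is Lemma~\ref{lem:strip}.
In type II we may assume, after a half-turn, that $S_1$ meets $S_1+k\delta$ for some $k\geq1$.

A common box lies northeast of an unmarked corner $p'$ on the lower path of $S_1+k\delta$.
Put $p:=p'-k\delta$.
Then $p<p'<(b_1,h_1)$, so $p'$ is interior to $S_1$.
Let $\sigma'$ and $\sigma''$ be the marked ends of the vertical and horizontal sides at $p'$.
They are not interior to $S_1$.
Indeed, either $S_1$ has no interior point of $w$, or it is a rectangle and these two points are $\alpha_1+k\delta$ and $\beta_1+k\delta$.
Thus $\sigma'$ lies above row $h_1$, and $\sigma''$ lies to the right of column $b_1$.

Set $\Theta:=S_1\cup[\sigma',\sigma'']\subseteq U_1$.
The function $\partial\one_\Theta$ is positive only at $\sigma'$, $\sigma''$ and the marked corners of $S_1$, where it equals one.
Let $\rho$ be the point in the column of $p'$ and in row $h_1$, and let $r$ be the northeast corner of $[\sigma',\sigma'']$.
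Then $[p,\rho]$ and $[\rho,r]$ lie in $\Theta$.
The box northwest of $\rho$ does not.
Neither does the box southeast of the point in column $b_1$ and in the row of $p'$.
By Lemma~\ref{lem:witness}, $U_1$ contains a singular shape.

By Lemmas~\ref{lem:valid} and~\ref{lem:strip}, $\one_{U_1}=d_v$ for some $v\in\tS_n$, and $v\geq x$.
The maximality of $x$ gives $v=x$.
Hence $U_1\subseteq U\subseteq D_x=U_1$, and $G_\Omega=d_x$.
\end{proof}

\subsection{The separated case}

From now on, $\Omega$ is separated.
The marked corners of $S_i$ are pairwise incomparable.
So distinct translates of $S_i$ have no common marked corner, and no two of them have sides on the same line.
Up to translation, each component of $U_1\cap U_2$ is therefore a component of
\[
    S_1\cap S_2',\qquad S_2':=S_2+k\delta,
\]
for some $k$.
We call a rectangular component a \emph{joint} if its southwest corner is a convex corner of one of the two strips and its northeast corner is a convex corner of the other.

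\begin{lemma}\label{lem:joint}
Every component $O$ of $S_1\cap S_2'$ is a joint or a crossing.
\end{lemma}

\begin{proof}
The rectangle $S_1\cap S_2$ is a joint, so let $k\neq0$.
A point of $w$ interior to $S_2'$ is interior to $S_1+k\delta$, and so it is not a corner of $S_1$.
By symmetry, no marked corner of either strip is interior to the other.

A reflex corner of $S_1$ omits the southwest box, and one of $S_2'$ omits the northeast box.
If a reflex corner of one strip lies in the closure of $O$, it is a marked corner of both strips.
Only its northwest and southeast boxes can then lie in both.
It follows that $O$ has no reflex corner, so it is a rectangle.
It also follows that each strip continues either across the whole of a given side of $O$ or across none of it.

Label a side of $O$ by $1$ if it lies on the boundary of $S_1$, and by $2$ if it lies on the boundary of $S_2'$.
Each side has one or two labels.
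The following rules hold.
\begin{enumerate}[label=(\roman*)]
\item The left and bottom sides are not both labeled $2$, and the top and right sides are not both labeled $1$.
Indeed, the southwest corner box of $S_2'$ lies in $S_1+k\delta$, and the northeast corner box of $S_1$ lies in $S_2$.

\item The left and top sides do not both have the single label $2$.
Otherwise $\alpha_2+k\delta$ would be interior to $S_1$.

\item If the top side has both labels, then the left side has the label $1$.
Indeed, the two strips then have sides in the same row.
These sides have the same marked left end $\alpha_1$, and $O$ extends to it.
\end{enumerate}

Suppose that the left side has the single label $2$.
The bottom side has the single label $1$ by (i), and so does the top side by (ii) and (iii).
The right side then has the single label $2$ by (i), so $O$ is a crossing.
By the two symmetries, $O$ is also a crossing if the bottom side has the single label $2$, or if the top or right side has the single label $1$.
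In the remaining case, the left and bottom sides have the label $1$ and the top and right sides have the label $2$.
Then $O$ is a joint.
\end{proof}

The minimality of the perimeter is used in the next lemma.

\begin{lemma}\label{lem:zero}
Let $O\subseteq S_1\cap S_2'$ be a crossing whose vertical sides lie on the boundary of $S_1$.
There is a box $\lambda$ with $d_x(\lambda)=0$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
    \item $\lambda$ lies northeast of $O$ and below row $c_2$;
    \item the side of $S_2'$ containing the top of $O$ passes beneath $\lambda$;
    \item no point of $w$ lies between a box of $O$ and $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of $O$ lies in column $b_1$.
Its bottom side lies in row $c_2+kn$, and $c_2+kn>c_1$ because $S_1$ continues below it.
The boxes of $S_1$ along column $b_1$ and above row $c_2$ belong to $S_2$, which is disjoint from $S_2'$.
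Hence $O$ lies below row $c_2$, and $k<0$.

Let $\beta=(b,c)$ be the leftmost point of $w$ with $b>b_1$ and $c_2+kn\leq c<c_2$.
To see that it exists, follow the upper path of $S_2'$ east from the top of $O$ and then south to the next marked corner.
This corner satisfies the stated inequalities.
So $b\leq b_2+kn<b_2$, and the side of $S_2'$ containing the top of $O$ reaches column $b$.

Let $Q:=[(b_1,c_2),\beta]$, and define
\[
    \Theta:=S_1\cup\{\kappa\in S_2:\kappa\text{ is to the left of column }b\}\cup Q.
\]
The function $\partial\one_\Theta$ is at most one, and it is positive only at $\beta$ and at marked corners of $S_1$ and $S_2$.
Let $p$ be the left end of the bottom side of $S_1$, let $\rho:=(a_2,h_1)$, and let $r$ be the top of the right side of $\Theta$.
Then $[p,\rho]$ and $[\rho,r]$ lie in $\Theta$, while the boxes northwest of $\rho$ and southeast of $(b_1,c)$ do not.
By Lemma~\ref{lem:witness}, $\Theta$ contains a singular shape.

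The bounding rectangle of $\Theta$ is properly contained in that of $\Omega$.
By the choice of $\Omega$, we have $\Theta\not\subseteq D_x$.
So $d_x(\lambda)=0$ for some $\lambda\in Q$.
The boxes of $Q$ lower than the top of $O$ belong to $S_2'\subseteq D_x$.
This proves (i) and (ii).

Consider a lattice point between a box of $O$ and $\lambda$.
If it is to the left of column $b_1$, it is interior to $S_1$ and below row $c_2$, so it is not a point of $w$.
The point of $w$ in column $b_1$ is $\beta_1$, which is too low.
Points to the right of column $b_1$ are excluded by the choice of $\beta$.
This proves (iii).
\end{proof}

\begin{corollary}\label{cor:depth}
We have $G_\Omega\leq d_x$.
\end{corollary}

\begin{proof}
Since $U\subseteq D_x$, it suffices to show that $d_x(\kappa)\geq2$ for every box $\kappa$ of a crossing $O$.
After transposing if necessary, Lemma~\ref{lem:zero} applies to $O$.
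The rectangle spanned by $\kappa$ and $\lambda$ has its northwest corner box in $S_1$ and its southeast corner box in $S_2'$.
Both lie in $D_x$, so~\eqref{eq:rect} gives $d_x(\kappa)\geq2$.
\end{proof}

\begin{lemma}\label{lem:admissible}
The shape $\Omega$ is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:joint},
\[
    G_\Omega=\one_{U_1}+\one_{U_2}-\sum_{O\text{ a joint}}\one_O.
\]
For a joint $O$, the function $-\partial\one_O$ equals $-1$ at the northwest and southeast corners.
It equals $1$ at the other two corners, where it cancels the contribution of an unmarked corner of a strip.
No unmarked corner is used by two joints, since it touches only one box of its strip.
Hence $\partial G_\Omega(p)$ is at most the number of strips with marked corner $p$, minus the number of joints with northwest or southeast corner $p$.
It remains to show that every common marked corner $p$ of $S_1$ and $S_2'$ is the northwest or southeast corner of a joint.

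Suppose first that $p$ is an endpoint of one of the strips.
It cannot be the northwest endpoint of one and the southeast endpoint of the other, because each $\alpha_i$ is incomparable with each $\beta_j$.
So the strips have a common box at $p$, which lies in a component $O$ with northwest or southeast corner $p$.
The two sides of $O$ at $p$ lie on the boundary of the same strip.
Thus $O$ is not a crossing, and it is a joint.

Suppose now that $p$ is a reflex corner of both strips.
Then neither strip has an interior point of $w$.
The southeast and northwest boxes at $p$ lie in components $O^+$ and $O^-$ with corner $p$.
Assume that both are crossings.
The vertical sides of $O^+$ lie on the boundary of $S_1$, and those of $O^-$ lie on the boundary of $S_2'$.
Lemma~\ref{lem:zero} gives a box $\lambda^+$ northeast of $O^+$.
Its image under the half-turn gives a box $\lambda^-$ southwest of $O^-$.
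Both satisfy $d_x(\lambda^\pm)=0$.

Cut the rectangle spanned by $\lambda^-$ and $\lambda^+$ at $p$ into four parts.
By (i) and (ii) of Lemma~\ref{lem:zero}, the northwest part lies in $S_1$ and the southeast part lies in $S_2'$.
By (iii), the other two parts have no interior point of $w$.
So $p$ is the only point of $w$ between $\lambda^-$ and $\lambda^+$.
Now~\eqref{eq:rect} gives $0\geq1+1-1$, a contradiction.
Therefore $O^+$ or $O^-$ is a joint.
\end{proof}

\begin{proof}[Proof of~\ref{S3}]
By Lemmas~\ref{lem:nonseparated} and~\ref{lem:admissible} and Corollary~\ref{cor:depth}, the chosen shape $\Omega$ is admissible and
\[
    d_{w_\Omega}=G_\Omega\leq d_x.
\]
Hence $x\leq w_\Omega$.
\end{proof}

\end{document}
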